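# Aspherical perturbations of self-gravitating false vacuum bubbles

Claude

*Autonomous unpublished manuscript*

**Abstract.** Aguirre and Johnson found numerically that an expanding false vacuum bubble is unstable to aspherical perturbations, treating its wall as a test membrane in a fixed metric. This paper treats the problem analytically in linearized general relativity, with gravitational waves on both sides of the wall. The junction conditions reduce exactly to one oscillator coupled to two Zerilli fields. We prove that the asphericity at the turning point is bounded by an explicit norm of the initial data, uniformly in the multipole, the wall tension and the amount of expansion. We then prove that the test-wall result becomes exact at weak tension, even for strongly gravitating bubbles, and obtain the amplification of every multipole in closed form. The formula shows that the bound is sharp.

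## I. Introduction

In the late 1980s it was realized that a small bubble of false vacuum, which classically expands and recollapses [1], might tunnel at its turning point into an inflating universe [2]. Calculations of this Farhi-Guth-Guven (FGG) mechanism assume spherical symmetry. Aguirre and Johnson [3] tested that assumption with the perturbation theory of non-gravitating walls [4–6]. They found that small distortions can grow by large factors before the turning point is reached.

Their calculation leaves two questions open. First, the metric was held fixed, although the bubble is the source of the Schwarzschild field and the fastest growth occurs for the most massive bubbles. This step needs justification. For $O(3,1)$-symmetric walls, metric perturbations alter the wall dynamics already at first order [7], and the range of validity of the test-wall picture has been debated [8]. Second, the growth factors were found numerically and the number of unstable multipoles was given as a rule of thumb, so it is not known what limits the growth.

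General junction conditions for perturbations are available [9], as is a gauge-invariant wall equation with the metric perturbation as a source [10]. Static self-gravitating fluid shells have been analyzed in detail and found to be unstable [11]. Hu, Lan and Guo [12] recently coupled Zerilli fields to a moving shell in a study of black hole ringdown. To our knowledge, the growth of perturbations on an expanding, self-gravitating false vacuum bubble of nonzero mass has been neither computed nor bounded.

This paper makes three contributions. We reduce the coupled problem exactly to a small system of equations. We bound the asphericity at turnaround for arbitrary initial data, including incident gravitational waves [Eq. (35)]. For the data considered in Ref. [3], we bound the error of the test-wall approximation [Eq. (37)] and find the amplification explicitly [Eq. (40)].

Section II collects the facts we need about the spherical solutions. Section III derives the perturbation equations, Sec. IV evolves them to the turning point, and Sec. V discusses the results.

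## II. Junction Conditions

### A. Interior and Exterior Spacetimes

Label the false vacuum interior by $-$ and the exterior by $+$, and write $[F]=F_+-F_-$. With Newton's constant set to one, the metrics are
$$
ds^2=f_\pm(-dt^2+dx^2)+r^2d\Omega^2,\qquad f_\pm=1-\frac{2M_\pm}{r}-\frac{\Lambda_\pm r^2}{3},\tag{1}
$$
where $dx=dr/f_\pm$, $M_-=0$ and $M_+=M>0$.

The wall has tension $\sigma=\kappa/4\pi$, velocity $u$ and outward unit normal $n$. Dots denote derivatives in its proper time $\tau$, and primes denote $d/dr$. On each side define $\beta=n\cdot\nabla r$ and $\nabla_uu=an$. Then
$$
\beta^2=\dot r^2+f,\qquad \dot\beta=a\dot r,\qquad \ddot r=a\beta-f'/2.\tag{2}
$$
The Israel conditions [13] require a continuous induced metric and $[K^i{}_j]=-\kappa\delta^i_j$. They give [1]
$$
\beta_\pm=\frac w3-\frac{(\Lambda_--\Lambda_+\pm3\kappa^2)r}{6\kappa},\qquad a_\pm=\frac{\beta_\pm-w}{r},\qquad w\equiv\frac{3M}{\kappa r^2}.\tag{3}
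$$
From now on unlabeled quantities refer to the exterior, except inside jump brackets and in formulas stated for both sides.

### B. Bound Solutions

The FGG mechanism starts from solution 1 of Ref. [3]. The wall expands outside the black hole horizon, with $\beta>0$, from a radius $r_0$ to a turning point $R$. Subscripts $0$ and $*$ mark these two events. We fix a number $\vartheta\in(0,1/2)$ and assume
$$
0\le\Lambda_+<\Lambda_-,\qquad 3\Lambda_+\le\Lambda_-+3\kappa^2,\qquad f(r_0)\ge\vartheta,\qquad r_0\le(1-\vartheta)R.\tag{4}
$$
The first two conditions hold at all three inflation scales studied in Ref. [3]. The last two keep the starting point away from the horizon and from the turning point. The ratio $r_0/R$ may be arbitrarily small, and $M/R$ need not be small.

Throughout, the constants in $\lesssim$, $\asymp$ and $O(\cdot)$, and those written $C$, depend only on $\vartheta$.

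Equations (3) and (4), with $\beta>0$, imply $\Lambda_+r^3\le3M$ on the wall, so $0\le f'\le2M/r^2$. Put $\gamma=\beta+\dot r$ and $\alpha=\beta-\dot r=f/\gamma$. Then
$$
\vartheta\le f\le f_-\le1,\qquad 1\lesssim\beta\le w/3,\qquad \beta\asymp\beta_-\asymp\gamma\asymp1/\alpha,\qquad \kappa r\beta\le M/r.\tag{5}
$$
Moreover $\beta\asymp w$ wherever $r\le(1-\vartheta)R$. The functions $\beta$ and $r\beta^2$ decrease.

Since $-\dot\gamma/\gamma=(w-\beta)/r+f'/2\gamma$, we have
$$
\frac wr\,d\tau\le-\frac32\frac{d\gamma}{\gamma},\qquad \beta\,d\tau=dr+\alpha\,d\tau.\tag{6}
$$
These two relations estimate the time integrals below. In particular,
$$
\int_{\tau_0}^\tau\frac{w\,d\tau}{\beta^2}\lesssim\frac r{\beta^2},\qquad
\int_{\tau_0}^\tau\frac{d\tau}{\beta}\lesssim\frac rw,\qquad
\int_{\tau_0}^{\tau_*}\chi\,d\tau\lesssim1,\qquad
\chi\equiv\frac{w}{r\beta}+\frac\beta r\sqrt{\frac Mr}.\tag{7}
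$$

The main parameter is $w_*=3M/\kappa R^2$, and "weak tension" will mean $w_*\gg1$. If also $\Lambda_+,\kappa^2\ll\Lambda_-$, then $w_*\simeq3(-Q_{\rm AJ})^{-1/2}$, where $Q_{\rm AJ}$ is the mass parameter of Ref. [3]. For the GUT and weak scales used there, $w_*$ reaches about $10^3$ and $10^{16}$.

## III. Perturbations

### A. Geometry of the Perturbed Wall

The formulas in this subsection hold on each side. Consider an even-parity perturbation with real harmonic $Y$ of degree $l\ge2$, and set
$$
L=l(l+1),\qquad \mu=L-2,\qquad H_\pm=\mu+6M_\pm/r.
$$
In Regge-Wheeler gauge the metric perturbation is $(h_{ab}dx^adx^b+r^2h\,d\Omega^2)Y$, with $a,b$ in the $(t,r)$ plane.

We use the standard result [14], valid with a cosmological constant [15], that vacuum perturbations correspond to solutions of the Zerilli equation
$$
\nabla^a\nabla_a\Psi=U\Psi,\qquad U=\frac L{r^2}+\frac{H'}r-2\left(\frac{fH'}H\right)'.\tag{8}
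$$
With $\zeta=H\Psi$, and TF denoting the trace-free part, the correspondence is
$$
Hh_{ab}=\big(\nabla_a\nabla_b(r\zeta)\big)^{\rm TF},\qquad Hh=\nabla r\cdot\nabla\zeta+\frac{L\zeta}{2r}.\tag{9}
$$
These formulas imply
$$
h_{ab}\nabla^br-r\nabla_ah=-\tfrac12\nabla_a\zeta.\tag{10}
$$

Let the wall have normal displacement $\xi Y$, and let $A,B$ be angular indices. Continuity of the trace-free angular and $\tau A$ parts of the induced metric forces the tangential displacements on the two sides to agree. We remove them by reparametrizing the wall. Define
$$
k=h+\frac{2\beta\xi}r,\quad m=h_{uu}-2a\xi,\quad j=h_{un}+2r\frac{d}{d\tau}\frac\xi r,\quad X=\nabla_n\zeta+\frac{2H\xi}r.
$$
The perturbation of the induced metric is then $(m\,d\tau^2+r^2k\,d\Omega^2)Y$.

The metric perturbation changes $K_{ij}$ by $\frac12h_{nn}YK_{ij}-n_\lambda\delta\Gamma^\lambda_{ij}$. The displacement changes $K^i{}_j$ by $-(D^iD_j+K^i{}_kK^k{}_j+R^i{}_{njn})(\xi Y)$. Adding the two gives
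$$
\begin{aligned}
&\delta K_{AB}^{\rm TF}=-\xi\,(D_AD_BY)^{\rm TF},\qquad \delta K_{\tau A}=-\tfrac12jD_AY,\\
&\frac rY\,\delta(K^A{}_A)=r\nabla_nh-\beta h_{nn}+2\dot r(h_{un}+\dot\xi)+\Big(f'+\frac{L-2\beta^2}r\Big)\xi=\frac X2+\dot rj.
\end{aligned}\tag{11}
$$
The last step uses Eq. (10) and $rf'-2f+L=H$.

The junction conditions therefore say that $\xi,k,m,j,X$ are continuous. The $\tau\tau$ condition on the extrinsic curvature adds nothing: once the others hold, the Codazzi equation gives $D_A[\delta K^\tau{}_\tau]=0$.

Equation (9) and the $u$ component of Eq. (10) give three identities:
$$
Hk=\beta X-\dot r\dot\zeta+\frac{L\zeta}{2r},\qquad
Hj=\frac{d(rX)}{d\tau}-\frac{2\mu\dot r\xi}r+w\dot\zeta,\qquad
\frac{\dot\zeta}2=\dot rm-\beta j+r\dot k.\tag{12}
$$

### B. Wall Equation of Motion

Introduce the background functions
$$
s=1-\frac\mu H,\qquad \Delta=H+2w\beta=L+2\dot r^2-2r\ddot r,\qquad c=1+\frac{r\Delta'}{2\Delta}=1-\frac{w(w+\beta_-)}\Delta.\tag{13}
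$$
They obey $[H]=2\kappa rw$ and $H\beta_--\mu\beta=\kappa r\Delta$. On our solutions $\Delta\asymp L+w\beta$, $s\lesssim M/rL$ and $s\le3/7$. As wall variables we take
$$
q=[\Psi],\qquad Q=\frac{L\mu\,q}{\kappa\Delta r^2},\qquad p=\frac{\mu}{\kappa\Delta}\Big(\dot q-\frac{s\dot r\Psi}r\Big),\tag{14}
$$
and we abbreviate $P=\nabla_n\Psi$ and $y=(1-s)\Psi$.

Suppose $\xi$ and $X$ are continuous. By the first identity (12), $[k]=0$ is equivalent to $X=H(Q/2-\dot rp/r)$. The definition of $X$ on the two sides then gives
$$
\xi=\frac{rQ}4-\frac{\dot rp}2-\frac{rP-s\beta\Psi}2,\qquad
[P]=\frac{s\beta\Psi}r-\frac s{1-s}\Big(\frac Q2-\frac{\dot rp}r\Big).\tag{15}
$$

If $m$ and $j$ are also continuous, the third identity gives $j=[\dot\zeta]/2\kappa r$. The second identity then takes the same form on both sides:
$$
\frac{d(rX)}{d\tau}-\frac{2\mu\dot r\xi}r=\frac{H\Delta p}{2r}.\tag{16}
$$
Conversely, Eq. (16) gives $j_\pm=[\dot\zeta]/2\kappa r$, and the third identity gives $\dot r[m]=0$. So $m$ and $j$ are continuous, including at the turning point by continuity in $\tau$.

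After substituting $X$ and $\xi$, Eq. (16) reads
$$
\frac{r\dot Q}2-\frac{Lp}{2r}-\dot r\dot p+(1-s)\dot r\Big(P-\frac{s\beta\Psi}r\Big)=0.
$$
The definitions (14) determine $\dot Q$. When it is inserted a factor $\dot r$ divides out, and we obtain
$$
\dot Q=\frac{Lp}{r^2}-\frac{2c\dot r}rQ+\frac{2wL\dot r}{r^2\Delta}y,\qquad
\dot p=-cQ+(1-s)P+\Big(\frac{wL}\Delta-s\beta\Big)\frac yr.\tag{17}
$$
Equations (8), (14), (15) and (17) are thus equivalent to the linearized Einstein and Israel equations. No approximation has been made.

Let $D_{1,2}=\dot\Psi\pm P$. Their jumps are
$$
J_{1,2}=\dot q\pm[P]=\frac1{1-s}\Big(\kappa p\mp\frac{sQ}2+\frac sr(\beta\pm\dot r)(p\pm y)\Big).\tag{18}
$$
The wave $D_1$ arrives at the wall from outside and $D_2$ from inside. Equations (17) and (18) determine $(Q,p)$ and the departing waves from the arriving ones, so the initial value problem can be solved along characteristics. We consider smooth solutions of finite energy that are regular at $r=0$.

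### C. The Test Wall

Delete $y$ and $P$ from Eq. (17) and set $\phi=rQ/4-\dot rp/2$. Using Eq. (13), we find
$$
\dot\phi=\frac{\dot r\phi}r+\frac{\Delta p}{4r},\qquad
\frac{d}{d\tau}(r^2\dot\phi)=\big(r^2a^2+2\beta^2+\Lambda_+r^2-L\big)\phi.\tag{19}
$$
The second equation is the test-wall equation $(\Box+K_{ij}K^{ij}+\Lambda_+)(\phi Y)=0$ of Refs. [3,5,6], evaluated on the exact trajectory.

Garriga and Vilenkin [5] stressed that growth of $\phi$ can reflect a changing Lorentz factor. This suggests the variables $\rho=\phi/\beta$ and $\delta=(\beta\dot\phi-\dot\beta\phi)/w$. In the full problem we define them by
$$
\beta\rho=\frac{rQ}4-\frac{\dot r(p-y)}2,\qquad
\delta=\frac{\dot rQ}4+\frac{\beta H+2wf}{4rw}(p-y).\tag{20}
$$
Since $\beta H+2wf=\beta\Delta-2w\dot r^2$, the inverse is
$$
p-y=\frac{4w}\Delta\Big(\frac{r\delta}\beta-\dot r\rho\Big),\qquad
Q=\frac4\Delta\Big((\beta H+2wf)\frac\rho r+\frac{2w\dot r\delta}\beta\Big).\tag{21}
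$$
With $I=(1-s)D_2-s\gamma y/r$, Eq. (17) becomes
$$
\begin{aligned}
\dot\rho&=\frac w{\beta^2}\delta+F_\rho,& F_\rho&=\frac{Ly}{4r\beta}-\frac{\dot rI}{2\beta},\\
\dot\delta&=-(g+g_1)\rho+F_\delta,\qquad& F_\delta&=\frac{L\gamma y}{4r^2}+\frac{\beta H+2wf}{4rw}I,
\end{aligned}\tag{22}
$$
where
$$
g=\frac{\mu\beta^2}{r^2w},\qquad g_1=\frac\beta r\Big(\kappa\beta+\frac{f'}2\Big)\lesssim\frac{M\beta}{r^3}.
$$
In these variables the force is always restoring. The test wall is the case $F_\rho=F_\delta=0$.

## IV. Application to the Farhi-Guth-Guven mechanism

We need an invariant measure of the shape of the bubble at the moment when it may tunnel. The Gauss curvature of the turnaround surface is $R^{-2}(1+\mu k_*Y/2)$, where Eq. (12) gives
$$
k_*=\frac{\beta_*Q_*}2+\frac{L\Psi_*}{2R}=\frac{2\beta_*^2\rho_*}R+\frac{L\Psi_*}{2R}.\tag{23}
$$
Because $\dot r_*=0$, this does not depend on how the perturbed worldsheet is sliced. Odd-parity and dipole perturbations leave the curvature unchanged, so the modes of Sec. III account for all of its angular variation. A test wall has $k_*^{\rm test}=2\beta_*\phi_*/R$, twice the fractional perturbation of its radius.

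We measure the perturbation at time $\tau$ by
$$
S=(l+w)|Q|+\frac{L|p|}r+L\sqrt{\frac EM},\qquad E=\frac12\int\big(\Psi_t^2+\Psi_x^2+fU\Psi^2\big)dx.\tag{24}
$$
The integral runs over the interior and exterior constant-$t$ slices that meet on the wall. It is positive, because $U_-=L/r^2$ and $r^2H^2U_+\ge\mu^2L-24\Lambda_+M^2>0$.

Our aim is to bound $k_*$ by $S_0$. We treat separately the times when $l\le4Nw$ and those when $l\ge Nw$, where $N\ge1$ is a constant fixed in Sec. IV C.

### A. Energy in Gravitational Waves

The wall has an arbitrarily large Lorentz factor, and the static times on its two sides do not match. We therefore modify the interior energy so that a wave loses a small fraction $\eta=\sqrt{M/r}/l$ of its weight when it crosses the wall in either direction.

On either side, the stress tensor of Eq. (8) and a vector $V=\frac12V_1(u+n)+\frac12V_2(u-n)$ give the flux
$$
T(V,n)=\tfrac14\big(V_1D_1^2-V_2D_2^2+(V_2-V_1)U\Psi^2\big).
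$$
This enters the rate of change of the interior energy with a plus sign, and that of the exterior energy with a minus sign. The exterior $\partial_t$ has $(V_1,V_2)=(\alpha,\gamma)$.

In the interior, $0\le x\le x_w$, replace $E_-$ by $\lambda E_-+\nu\int(x/x_w)\Psi_t\Psi_x\,dx$, with
$$
\lambda+\nu=\frac{1-\eta}{1+\kappa r/\alpha},\qquad \lambda-\nu=\frac{1+\eta}{1+\kappa r/\gamma}.
$$
The corresponding vector has $(V_1,V_2)=((1-\eta)\alpha,(1+\eta)\gamma)$ on the wall. Call the modified total energy $\tilde E$.

By Eq. (5), $\tilde E\asymp E$ and $|\nu|\lesssim\sqrt{M/r}$. The logarithmic derivatives of $r,\alpha,\gamma$ are $O(w/r)$, so $|\dot\lambda|+|\dot\nu|\lesssim\kappa w\beta+\eta\beta/r\lesssim\chi$. In the interior we also have $x_w\asymp r$, $dt/d\tau\asymp\beta$ and $|x\partial_x(fU)|\lesssim fU$. All bulk terms in $d\tilde E/d\tau$ are therefore $O(\chi E)$.

In each regime we will define an amplitude $A\ge L\sqrt{E/M}$ and verify that $|q|\lesssim Ml^{-3}A$. On the wall, $\Psi_-^2=2\int\Psi\Psi_x\,dx\lesssim rE/l$. It follows that
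$$
|\Psi_\pm|\lesssim\sqrt{Mr}\;l^{-5/2}A.\tag{25}
$$
Call a term *negligible* if it is $O(\chi A^2M/L^2)$. By Eq. (25) and the definition of $\chi$, the following are negligible:
$$
\chi E,\qquad \frac{\eta\beta L\Psi_\pm^2}{r^2},\qquad \frac{M\beta\Psi^2}{r^3},\qquad \frac{\beta\Theta^2}\eta,\qquad
\text{where}\quad\Theta\equiv\frac Mr\,l^{-5/2}\Big(1+\frac{\sqrt w}\beta\Big)A.\tag{26}
$$

Now subtract the two fluxes. Write the interior values as $D_i-J_i$ and $\Psi-q$, and use $[U]=O(M/r^3)$. The result is
$$
\frac{d\tilde E}{d\tau}+2\mathcal D\le-\frac12(\alpha D_1J_1-\gamma D_2J_2)-\frac{\dot rLq\Psi}{r^2}+C\mathcal J+\text{negligible},\tag{27}
$$
where
$$
\mathcal D=\frac\eta{16}(\alpha D_1^2+\gamma D_2^2),\qquad \mathcal J=\frac{J_1^2}\beta+\beta J_2^2+\frac{\beta Lq^2}{r^2}.
$$

### B. Long Wavelengths

Consider an interval, starting at $\tau_0$, on which $l\le4Nw$. Define
$$
\omega=\min(L,\beta^2),\qquad W=|\delta|+\frac{\omega|\rho|}r,\qquad A=W+L\sqrt{E/M}.
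$$

We first show that the system $\dot\rho=w\delta/\beta^2$, $\dot\delta=-g\rho$ increases $W$ by at most a constant factor between any two times. The quantity $\delta^2+(g\beta^2/w)\rho^2$ is nonincreasing, because $g\beta^2/w\propto(r\beta^2)^2$. Data $(\delta,\rho)=(\delta_1,0)$ at time $\tau_1$ therefore give $|\delta|\le|\delta_1|$. Equation (7) then gives $|\rho|\lesssim r|\delta_1|/\beta^2$, so $W\lesssim|\delta_1|$.

For data $(0,\rho_1)$, the solution is the constant $(0,\rho_1)$ plus the response to a source $-g\rho_1$ in the equation for $\delta$. The constant part has nonincreasing $W$. We have both $g\le L\beta/r^2$ and $g\lesssim\beta^2w/r^2$, so Eq. (6) gives $\int_{\tau_1}g\,d\tau\lesssim\omega_1/r_1$. The previous case then bounds the response, as required.

Next we estimate the forcing in Eq. (22). Since $\omega+L\beta/w\lesssim\min(L,l\beta)$,
$$
|F_\delta|+\frac{\omega|F_\rho|}r\lesssim\frac{L\beta|\Psi|}{r^2}+\frac{\min(L,l\beta)}r|D_2|.\tag{28}
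$$
The first term is $O(\chi A)$, and so is $g_1\rho$. For the second, the Cauchy-Schwarz inequality and Eq. (6) give
$$
\Big(\int\frac{\min(L,l\beta)}r|D_2|\,d\tau\Big)^2
\lesssim\frac{L^2}M\int\mathcal D\,d\tau\int\min\Big(\frac l\beta,\frac\beta l\Big)\frac{d\tau}r
\lesssim\frac{L^2}{Mw_*}\int\mathcal D\,d\tau.\tag{29}
$$
Put $\Phi=(L^2/M)(E+\int\mathcal D\,d\tau)$. Duhamel's formula now yields
$$
W\lesssim A_0+\int\chi A\,d\tau+\sqrt\Phi.\tag{30}
$$

It remains to bound the waves that the wall emits. Equations (21) and (14) give
$$
|Q|\lesssim\frac W\beta,\qquad |q|\lesssim\frac{MW}{l^3}\Big(\frac1\beta+\frac1l\Big),\qquad |p-y|\lesssim rW\Big(\frac1L+\frac w{\beta\Delta}\Big).\tag{31}
$$
Thus Eq. (25) holds, and $p$ and $y$ separately obey the last bound with $A$ in place of $W$. Inserting these bounds and $\kappa=3M/r^2w$ in Eq. (18) gives
$$
\frac{|J_1|}\beta+|J_2|+\frac{l|q|}r\lesssim\frac M{rL}\Big(\frac1\beta+\frac1l\Big)A\lesssim\Theta.
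$$
By Young's inequality and Eq. (26), the right side of Eq. (27) is at most $\mathcal D$ plus negligible terms. Hence $\Phi\lesssim A_0^2+\int\chi A^2d\tau$. Combining this with the square of Eq. (30) and applying Gronwall's inequality, we obtain
$$
A^2+\Phi\lesssim A_0^2.\tag{32}
$$

### C. Short Wavelengths

Now let $l\ge Nw$. The constants in this subsection do not depend on $N$. The exchange of energy between the wall and the waves is no longer negligible, but it cancels in their sum. Define
$$
e=\frac{\kappa\beta}2\Big(p^2+\frac{r^2Q^2}L\Big),\qquad A^2=\frac{L^2}M(e+E),\qquad \Pi=|p|+\frac{r|Q|}l\lesssim\frac rL\sqrt{\frac w\beta}\,A.
$$
Here $c$ and $\Delta/\mu$ are both $1+O(w^2/L)$. Hence $|q|\lesssim\kappa r\Pi/l\lesssim Ml^{-3}A$, and Eq. (25) holds. The terms $\kappa e$ and $\kappa\beta w\Pi|\Psi|/r$ are then negligible.

Equation (18) gives $J_1=\kappa p+O(\beta\Theta)$ and $J_2=\kappa p+O(\Theta)$, so $\mathcal J$ is negligible as well. Using $Lq/r^2=\kappa Q\Delta/\mu$, Eq. (27) becomes
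$$
\frac{d\tilde E}{d\tau}+\frac32\mathcal D\le-\kappa\beta pP+\kappa\dot r(p\dot\Psi-Q\Psi)+\text{negligible}.\tag{33}
$$

For the wall, Eq. (17) gives
$$
\dot e=\frac{\dot\beta}\beta e+\kappa\beta\Big((1-c)pQ+(1-2c)\frac{r\dot rQ^2}L+(1-s)pP\Big)+\text{negligible}.
$$
We have $\dot\beta/\beta\le-2w/3r+C\chi$, whereas the $pQ$ term is $O(we/Nr)$. For large $N$ the first term absorbs the second, and $1-2c<0$. Therefore $\dot e\le\kappa\beta(1-s)pP$ plus negligible terms. This cancels the leading part of the first term in Eq. (33).

The second term in Eq. (33) is nearly a total derivative. By Eq. (17) and $|\ddot r|\lesssim w\beta/r$,
$$
\kappa\dot r(p\dot\Psi-Q\Psi)=\frac{d}{d\tau}(\kappa\dot rp\Psi)-\kappa\dot ryP+\text{negligible}.
$$
What remains is $-\kappa(s\beta p+\dot ry)P=O(\Theta|P|)$. Since $P^2\lesssim\beta\mathcal D/\eta$, this is at most $\mathcal D$ plus a negligible term. We conclude that
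$$
\frac{d}{d\tau}\big(\tilde E+e-\kappa\dot rp\Psi\big)\le C\chi(E+e).\tag{34}
$$

Finally, $|\kappa\dot rp\Psi|\lesssim l^{-1/2}(E+e)$ and $l\gtrsim N$. Fix $N=N(\vartheta)$ large enough that the expression in parentheses is comparable to $E+e$. Gronwall's inequality then shows that $A$ grows by at most a constant factor in this regime too.

### D. Evolution to the Turning Point

Wherever $\beta\asymp w$, each amplitude $A$ is comparable to $S$ in its own regime. For short wavelengths this is immediate. For long wavelengths $\omega\asymp L$ there, and Eq. (31) gives $S\lesssim A$. Equation (20) gives the converse, since $|q|\lesssim MS/L^2$ and hence $L|y|/r\lesssim S$.

If $l\le4Nw_*$, Sec. IV B covers the whole expansion. Equations (23), (25), (31) and (32) then give $|k_*|\lesssim S_0$.

If $l>4Nw_*$, we switch to Sec. IV C at the first time when $l\ge Nw$. This happens either at $r_0$ or at a radius below $R/2$, so $\beta\asymp w$ there and the two amplitudes match. At the turning point $|Q_*|\lesssim\sqrt{w_*}A/l$, and Eq. (23) gives the stronger estimate $|k_*|\lesssim l^{-1/2}S_0$.

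We have proved that **for every background satisfying Eq. (4), every $l\ge2$, and all initial data,**
$$
\boxed{\;|k_*|+L\sqrt{E_*/M}\;\le\;C(\vartheta)\,S_0.\;}\tag{35}
$$
The constant is independent of $l$, $M$, $\sigma$, $\Lambda_\pm$ and $r_0/R$. With the waves omitted, the same arguments give the same bounds for the test wall.

### E. Initial Conditions and Amplification

The data of Ref. [3] describe a distorted wall in an unperturbed exterior. We therefore set $\Psi_+=\partial_t\Psi_+=0$ on the initial slice and prescribe $(\xi,\dot\xi)=(\phi_0,\dot\phi_0)$. Then $Q_0$ and $p_0$ take their test-wall values, and Eq. (19) gives
$$
S_0\lesssim\Sigma\equiv|\dot\phi_0|+(l+w_0)\frac{|\phi_0|}{r_0}+L\sqrt{\frac{E_0}M}.\tag{36}
$$

The interior must be perturbed, since $\Psi_-=-q$ on the wall. We allow any interior data, but the last term of $\Sigma$ can always be made $O(|\dot\phi_0|+(l+w_0)|\phi_0|/r_0)$. To see this, take $\Psi_-=-q_0(r/r_0)^{l+1}$ and $\partial_t\Psi_-=0$. Then $E_0\lesssim lq_0^2/r_0$, while $|q_0|\lesssim Ml^{-3}(l+w_0)|Q_0|$. The derivatives at the wall that smoothness requires can be imposed in a thin layer, at arbitrarily small cost in energy.

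Assume from now on that $w_*\ge6$. We first compare the true and test walls.

For $l>4Nw_*$, both $k_*$ and $k_*^{\rm test}$ are $O(w_*^{-1/2}\Sigma)$ by Sec. IV D. For $l\le4Nw_*$ we use causality. The exterior field vanishes beyond the light ray that leaves the wall at $\tau_0$. The wall trails this ray by a distance $\int d\tau/\gamma\lesssim r/w$ in $x$. Hence $\Psi^2\lesssim rE/w$ on the wall, that is,
$$
\frac{L|\Psi|}r\lesssim\sqrt{\frac Mr}\;w_*^{-1/2}\,\Sigma.
$$
With Eqs. (29) and (32), this shows that the time integral of the forcing (28) is $O(w_*^{-1/2}\Sigma)$. The difference between the two solutions of Eq. (22) starts from zero and is driven by that forcing. Duhamel's formula and Eq. (23) therefore give, **for all $l\ge2$,**
$$
\boxed{\;|k_*-k_*^{\rm test}|\le C(\vartheta)\,w_*^{-1/2}\,\Sigma.\;}\tag{37}
$$

We now solve the test-wall equation. Put $\varepsilon=\mu/w_*^2$ and take $l\le4Nw_*$, so that $\varepsilon\lesssim1$. Section IV B gives $|\delta|\lesssim\Sigma$. Since $|\rho_0|\lesssim r_0\Sigma/\beta_0^2$, Eq. (7) gives $|\rho|\lesssim r\Sigma/\beta^2$.

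The function $G=\mu\beta\dot r/2rw^2$ obeys $|G\rho|\lesssim\varepsilon\Sigma$ and $\dot G=-g+O\big(\mu(w+\beta^3)/r^2w^2\big)$. Therefore
$$
\frac{d}{d\tau}(\delta-G\rho)=-b\,\delta+O\Big(\varepsilon\frac{r^4}{R^4}\Big(\frac w{r\beta^2}+\frac\beta r\Big)+\frac1{r\beta}\Big)\Sigma,\qquad b=\frac{\mu\dot r}{2rw\beta}\ge0.
$$
The error integrates to $O(\varepsilon+w_*^{-1})\Sigma$. Let $B=\int_{\tau_0}^\tau b\,d\tau$. Integrating with the factor $e^B$ gives
$$
\delta=\delta_0e^{-B}+O(\varepsilon+w_*^{-1})\Sigma,\qquad \delta_0=\frac{\beta_0\dot\phi_0-a_0\dot r_0\phi_0}{w_0}.
$$
To evaluate $B_*$, use $v=1-3\beta/w$, which is proportional to $r^3$ by Eq. (3):
$$
B_*=\frac\varepsilon2\int_{v_0}^{v_*}\Big(\frac v{v_*}\Big)^{4/3}\frac{dv}{v(1-v)}=\frac\varepsilon2\ln w_*+O(\varepsilon).
$$

Next, $\rho_*=\rho_0+\int(w/\beta^2)\,\delta\,d\tau$. Equation (6) gives $B_*-B\lesssim\varepsilon\ln(\gamma/\gamma_*)$, so replacing $B$ by $B_*$ in this integral costs $O(\varepsilon R\Sigma)$. The identity
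$$
\frac{d}{d\tau}\frac r{\beta\gamma}=\frac w{\beta^2}-\frac1\gamma+\frac{rf'}{2\beta\gamma^2}
$$
shows that $\int w\,d\tau/\beta^2=R/\beta_*^2+O(R/w_*)$. Thus
$$
k_*^{\rm test}=2\delta_0w_*^{-\varepsilon/2}+O(\varepsilon+w_*^{-1})\Sigma.\tag{38}
$$

When $\varepsilon$ is not small we need a second estimate. On $r\ge\max(r_0,R/2)$ consider $Z=r^2\dot\phi^2+(w^2+L)\phi^2$, which starts at $O(R^2\Sigma^2)$. The coefficient of $\phi$ in the second Eq. (19) is $w^2-L+O(w\beta)$, and $w\le4w_*$. Hence
$$
\frac{\dot Z}Z\le\frac{2w}{r\sqrt{1+L/w^2}}+\frac{C\beta}r\le(1-c_1\varepsilon)\frac{2w}r+\frac{C\beta}r
$$
for some $c_1(\vartheta)\in(0,1/2]$. Over this interval $\int w\,d\tau/r=\ln w_*+O(1)$ and $\int\beta\,d\tau/r=O(1)$. Since $w_*|\phi_*|\le\sqrt{Z_*}$,
$$
|k_*^{\rm test}|\lesssim w_*^{-c_1\varepsilon}\Sigma.\tag{39}
$$

Equations (37)–(39) now determine the amplification in general relativity:
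$$
\boxed{\;k_*=2\delta_0\exp\Big(-\frac{(l-1)(l+2)\ln w_*}{2w_*^2}\Big)+O\Big(w_*^{-1/2}+\min\{\varepsilon,w_*^{-c_1\varepsilon}\}\Big)\Sigma.\;}\tag{40}
$$
This holds for all $l\ge2$, because for $l>4Nw_*$ both $k_*$ and the leading term are $O(w_*^{-1/2}\Sigma)$. The coefficient of $\Sigma$ in the error tends to zero as $w_*\to\infty$, uniformly in $l$.

Set $z_0=r_0/R$ and let $\delta R=Rk_*/2$ be the equivalent perturbation of the turnaround radius. To the same accuracy, Eq. (40) reads
$$
\delta R\simeq\frac{1-z_0^3}3\Big(R\dot\phi_0+\frac{2+z_0^3}{3z_0^3}\,w_*\phi_0\Big)e^{-(l-1)(l+2)/l_c^2},\qquad l_c=w_*\sqrt{\frac2{\ln w_*}}.\tag{41}
$$

Take $w_*$ large, $l\le l_c$, either $\phi_0=0$ or $\dot\phi_0=0$, and the interior data constructed above. Then $|k_*|\asymp|\delta_0|\asymp\Sigma\gtrsim S_0$. The bound (35) is therefore attained, up to its constant, throughout the amplified band.

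## V. Summary & Discussion

The growth found by Aguirre and Johnson survives gravitational backreaction. Equation (37) justifies their fixed-background approximation at weak tension, even when the bubble stays within a few Schwarzschild radii. The reason is causal: the wall follows the outgoing light ray so closely that little perturbed geometry lies ahead of it.

Equation (41) gives their numerical growth factors in closed form. An initial displacement is amplified by about $\frac29w_*(R/r_0)^3$ when $r_0\ll R$. The amplified multipoles extend to $l_c$, which refines their estimate of a few times $(-Q_{\rm AJ})^{-1/2}$ by a logarithm and a Gaussian profile.

The growth also has a simple limit. A spherical wall with displacement $\phi$ and velocity $\dot\phi$ has $\delta M/3M=(\dot r\dot\phi-\ddot r\phi)/w$, which initially agrees with $\delta_0$ up to $O(\Sigma/w_0^2)$. Since $R^3\propto M$ at weak tension, Eq. (40) says that for $l\ll l_c$ each part of the wall turns around at the radius set by its own energy per solid angle. The large growth factor arises because a small rest-frame displacement of a highly boosted wall is a large change in that energy. Equation (35) shows that neither gravitational waves nor short wavelengths can produce a larger asphericity. For the FGG mechanism, the turnaround surface is nearly round at linear order whenever $S_0$, suitably summed over modes, is small, however far the bubble expands.

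These results are classical, linear and restricted to thin walls. The constants are not controlled as $r_0$ approaches the horizon. For $l\gg w_*$, Eq. (37) says only that the true and test asphericities are both small, and does not compare their phases. Whether quantum fluctuations make the bubble nonlinear, as estimated in Ref. [3], still depends on the state in which it is prepared. Equation (40) supplies the transfer function for that calculation, but the tunneling rate of an aspherical bubble remains open.
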